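\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{propB}{Proposition B}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title[A fixed point proof for $\Sigma^1(\X(G))$]{On the Bieri-Neumann-Strebel invariant of the weak commutativity construction $\X(G)$: a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kochloukova's description of $\Sigma^1(\X(G))$ for a finitely generated group $G$, including the equality $\Sigma^1(\X(G))=\Sigma^1(\X(G)/W(G))$. It uses the definition of $\Sigma^1$, the defining relations of $\X(G)$ and Banach's contraction principle, and none of the structure theory of $\X(G)$. The same argument determines $\Sigma^1(\nu(G))$.
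\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the invariant $\Sigma^1$ of Sidki's group $\X(G)$. A character of a finitely generated group $H$ is a non-zero homomorphism $\chi:H\to\R$, and the classes $[\chi]=\R_{>0}\chi$ form the sphere $S(H)$. Building on work of Bieri and Strebel on metabelian groups \cite{BS}, Bieri, Neumann and Strebel \cite{BNS} introduced a subset $\Sigma^1(H)\subseteq S(H)$ that detects the finitely generated subgroups containing $H'$. Brown \cite{Brown} described it by actions on $\R$-trees. His description works well for groups with many commuting elements, as the computations of Orlandi-Korner \cite{OK} for basis-conjugating automorphism groups and of Koban, McCammond and Meier \cite{KMM} for pure braid groups show.

Fix an isomorphism $g\mapsto\bar g$ from a group $G$ to a second copy $\overline G$. Sidki \cite{Sidki} introduced
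$$
\X(G)=\langle\, G,\overline G \mid g\bar g=\bar g g \hbox{ for all } g\in G\,\rangle .
$$
Many properties pass from $G$ to $\X(G)$, among them finiteness and solubility \cite{Sidki}, being virtually polycyclic \cite{LO} and finite presentability \cite{BK}. There is a natural map $\X(G)\to G\times G\times G$, recalled in Section \ref{prel-X}, whose kernel is denoted by $W(G)$. We reprove the following result of Kochloukova \cite[Thm.~A]{K}.

\begin{theoremA}
Assume that $G$ is finitely generated. Given a character $\chi$ of $\X(G)$, put $\chi_1(g)=\chi(g)$ and $\chi_2(g)=\chi(\bar g)$ for $g\in G$. The class $[\chi]$ belongs to $\Sigma^1(\X(G))$ in exactly the following cases:

1. the homomorphisms $\chi_1$, $\chi_2$ and $\chi_1-\chi_2$ are all non-zero;

2. $\chi_1=0$ and $[\chi_2]\in\Sigma^1(G)$;

3. $\chi_2=0$ and $[\chi_1]\in\Sigma^1(G)$;

4. $\chi_1=\chi_2\neq0$ and $[\chi_1]\in\Sigma^1(G)$.

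\noindent Moreover, the projection $\X(G)\to\X(G)/W(G)$ identifies the two character spheres, and $\Sigma^1(\X(G))=\Sigma^1(\X(G)/W(G))$.
\end{theoremA}

The only earlier proof we know is the one in \cite{K}. It lifts paths from the quotients of $\X(G)$ by the normal subgroups $D=[G,\overline G]$ and $L=\langle \bar g^{-1}g\mid g\in G\rangle$, and it depends on three outside results. These are the formula for $\Sigma^1$ of a direct product, Sidki's theorem that $[D,L]=1$, and the theorem of Bridson and Kochloukova that $L$ is finitely generated \cite[Prop.~2.3]{BK}. The last of these rests in turn on a group ring calculation of Lima and Oliveira \cite{LO}.

We need none of the three. We let $\X(G)$ act by similarities on an ultrametric space and look for a global fixed point. Cases 2, 3 and 4 then become a single case. In case 1 the relations for one conjugacy class of $G$ force $g$ and $\bar g$ to act in the same way on an orbit. Since they scale distances differently for some $g$, that orbit is a point.

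The fixed point criterion (Lemma \ref{criterion}) is Brown's theorem in metric language, and we prove it in full. Lemma \ref{special} is an instance of the commutation technique of \cite{OK} and \cite[Lemma~1.9]{KMM}, and the necessity of the four conditions is obtained from quotients, as in \cite{K}. The step that we have not seen elsewhere is Lemma \ref{generic}.

In Section \ref{section-nu} we apply the argument to Rocco's group $\nu(G)$. This recovers a second result of \cite{K}, which is proved there with the help of a further group ring calculation.

\begin{propB}
For $G$ finitely generated, the four cases of Theorem A also describe $\Sigma^1(\nu(G))$.
\end{propB}

The results of \cite{K} in dimension 2 are not treated here.

\section{Preliminaries on the $\Sigma$-invariant}

Let $H$ be a group with a finite generating set $X=X^{-1}$, and let $\Gamma$ be its Cayley graph, in which $h$ is joined to $hx$ for $h\in H$ and $x\in X$. For a character $\chi$ let $\Gamma_\chi$ be the subgraph spanned by $H_\chi=\{h\in H\mid\chi(h)\geq0\}$. By definition, $[\chi]\in\Sigma^1(H)$ when $\Gamma_\chi$ is connected.

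A metric $d$ is an ultrametric if $d(p,r)\leq\max\{d(p,q),d(q,r)\}$ for all $p,q,r$. We call a non-empty complete ultrametric space $M$ a \emph{$\chi$-space} if $H$ acts on it on the left and
$$
d(hp,hq)=e^{-\chi(h)}d(p,q)\qquad\hbox{for } h\in H,\ p,q\in M.
$$
If $\chi(h)\neq0$, then $h$ or $h^{-1}$ is a contraction. By Banach's principle $h$ has exactly one fixed point in $M$, which we denote by $p_h$. Uniqueness gives
\begin{equation}\label{conj}
k\,p_h=p_{khk^{-1}}\qquad\hbox{for } k\in H.
\end{equation}
In particular, every element that commutes with $h$ fixes $p_h$.

The next lemma is a form of the main criterion of \cite{Brown}; see also \cite{Levitt}. In Brown's picture $M$ corresponds to the ends of an $\R$-tree other than a given fixed end, and a fixed point in $M$ corresponds to an invariant line. We do not use this correspondence.

\begin{lemma}\label{criterion}
We have $[\chi]\in\Sigma^1(H)$ if and only if $H$ fixes a point in every $\chi$-space.
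\end{lemma}

\begin{proof}
Choose $t\in X$ with $\chi(t)>0$.

Suppose that $\Gamma_\chi$ is connected and that $M$ is a $\chi$-space. Put $p=p_t$ and $C=\max_{x\in X}d(p,xp)$. Then $d(hp,hxp)\leq C$ for $h\in H_\chi$ and $x\in X$. The ultrametric inequality along a path in $\Gamma_\chi$ therefore gives $d(p,hp)\leq C$ for all $h\in H_\chi$. Since $t^{-n}ht^n$ also lies in $H_\chi$, for every $n$ we get
$$
d(p,hp)=e^{-n\chi(t)}\,d(p,t^{-n}ht^np)\leq e^{-n\chi(t)}C.
$$
So $H_\chi$ fixes $p$, and hence so does $H=H_\chi\cup H_\chi^{-1}$.

For the converse we build a $\chi$-space from $\Gamma$. Put $d(h,h)=0$, and for distinct $h,k\in H$ put
$$
d(h,k)=\inf_\gamma\ \max_{v\in\gamma}\ e^{-\chi(v)}\ \geq\ e^{-\chi(h)}>0,
$$
where $\gamma$ runs over the paths in $\Gamma$ from $h$ to $k$ and $v$ runs over the vertices of $\gamma$. Concatenating paths shows that $d$ is an ultrametric, and left multiplication by $h$ scales it by $e^{-\chi(h)}$. The completion of $(H,d)$ is thus a $\chi$-space, and by hypothesis it contains a point $p$ fixed by $H$.

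Let $h\in H_\chi$. As $d(k,p)=e^{-\chi(k)}d(1,p)$ for all $k\in H$, for large $n$ we have
$$
d(t^n,ht^n)\leq\max\{d(t^n,p),d(ht^n,p)\}=e^{-n\chi(t)}d(1,p)<1.
$$
Hence $t^n$ is joined to $ht^n$ in $\Gamma_\chi$. The paths $1,t,\ldots,t^n$ and $h,ht,\ldots,ht^n$ lie in $\Gamma_\chi$ as well, so $1$ is joined to $h$ in $\Gamma_\chi$.
\end{proof}

The following standard fact is an immediate consequence.

\begin{lemma}\label{quotient}
Let $\pi:H\to K$ be onto and let $\psi$ be a character of $K$. If $[\psi\pi]\in\Sigma^1(H)$, then $[\psi]\in\Sigma^1(K)$.
\end{lemma}

\begin{proof}
Through $\pi$, every $\psi$-space is a $\psi\pi$-space with the same fixed points.
\end{proof}

\section{Preliminaries on $\X(G)$}\label{prel-X}

The presentation of $\X(G)$ yields three epimorphisms $\pi_1,\pi_2,\pi_3:\X(G)\to G$, given for $g\in G$ by
$$
\pi_1(g)=g,\ \ \pi_1(\bar g)=1;\qquad \pi_2(g)=1,\ \ \pi_2(\bar g)=g;\qquad \pi_3(g)=\pi_3(\bar g)=g.
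$$
The subgroup $W=W(G)$ is the kernel of $(\pi_1,\pi_3,\pi_2):\X(G)\to G\times G\times G$. Thus each $\pi_i$ factors through $\X(G)/W$.

Evaluating on $G\cup\overline G$ shows that every character of $\X(G)$ satisfies $\chi=\chi_1\pi_1+\chi_2\pi_2$. Hence $\chi$ vanishes on $W$ and induces a character $\widehat\chi$ of $\X(G)/W$. The map $[\chi]\mapsto[\widehat\chi]$ is the identification of spheres in Theorem A.

\section{The main result for $\Sigma^1(\X(G))$}\label{section-main}

Fix a finitely generated group $G$, a character $\chi$ of $\X(G)$ and a $\chi$-space $M$. Since $g$ commutes with $\bar g$, we have for all $g\in G$
\begin{equation}\label{partner}
\bar g\,p_g=p_g\ \hbox{ if }\chi_1(g)\neq0,\qquad\qquad g\,p_{\bar g}=p_{\bar g}\ \hbox{ if }\chi_2(g)\neq0.
\end{equation}

\begin{lemma}\label{special}
If $\chi_i\neq0$ and $[\chi_i]\in\Sigma^1(G)$ for some $i\in\{1,2\}$, then $\X(G)$ fixes a point of $M$.
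\end{lemma}

\begin{proof}
By symmetry take $i=1$. As $M$ is a $\chi_1$-space for $G$, Lemma \ref{criterion} gives a point $p$ fixed by $G$. If $\chi_1(g)\neq0$, then $p=p_g$, so $\bar g$ fixes $p$ by (\ref{partner}). These elements $g$ generate $G$, because they form the complement of a proper subgroup. Hence $\overline G$ fixes $p$ too.
\end{proof}

\begin{lemma}\label{generic}
If $\chi_1$, $\chi_2$ and $\chi_1-\chi_2$ are non-zero, then $\X(G)$ fixes a point of $M$.
\end{lemma}

\begin{proof}
A group is not the union of two proper subgroups, so there is $a\in G$ with $\chi_1(a)\neq0$ and $\chi_2(a)\neq0$. By (\ref{partner}), $p_c=p_{\bar c}$ for every conjugate $c$ of $a$ in $G$. Put $p=p_a=p_{\bar a}$. Then (\ref{conj}) gives
\begin{equation}\label{agree}
gp=p_{gag^{-1}}=p_{\bar g\bar a\bar g^{-1}}=\bar gp\qquad\hbox{for all } g\in G.
\end{equation}
Choose $b\in G$ with $\chi_1(b)\neq\chi_2(b)$, and let $g\in G$. Applying (\ref{agree}) to $b$, $bg$ and $g$, we obtain
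$$
e^{-\chi_1(b)}d(p,gp)=d(bp,bgp)=d(\bar bp,\bar b\bar gp)=e^{-\chi_2(b)}d(p,gp).
$$
Therefore $d(p,gp)=0$, and so $\bar gp=gp=p$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem A.}
In case 1 by Lemma \ref{generic}, and in cases 2, 3 and 4 by Lemma \ref{special}, the group $\X(G)$ fixes a point in every $\chi$-space. So in each case $[\chi]\in\Sigma^1(\X(G))$ by Lemma \ref{criterion}.

If $[\chi]\in\Sigma^1(\X(G))$, then $[\widehat\chi]\in\Sigma^1(\X(G)/W)$ by Lemma \ref{quotient}.

Finally, suppose that $[\widehat\chi]\in\Sigma^1(\X(G)/W)$ and that we are not in case 1. Then $\chi_1=0$, $\chi_2=0$ or $\chi_1=\chi_2$, and accordingly $\chi$ equals $\chi_2\pi_2$, $\chi_1\pi_1$ or $\chi_1\pi_3$. Since each $\pi_i$ factors through $\X(G)/W$, Lemma \ref{quotient} puts us in case 2, 3 or 4 respectively.

This closes a cycle of three implications and proves both assertions. \qed

\section{On the $\Sigma^1$-invariant of $\nu(G)$}\label{section-nu}

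Write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. Rocco's group \cite{Rocco} is
$$
\nu(G)=\langle\, G,\overline G\mid [g,\bar h]^{k}=[g^k,\overline{h^k}]=[g,\bar h]^{\bar k}\hbox{ for all } g,h,k\in G\,\rangle.
$$

\medskip
\noindent{\bf Proof of Proposition B.}
The formulas for $\pi_1,\pi_2,\pi_3$ respect these relations, so they define epimorphisms $\nu(G)\to G$. As in the proof of Theorem A, Lemma \ref{quotient} shows that every class in $\Sigma^1(\nu(G))$ falls under one of the four cases.

Lemmas \ref{special} and \ref{generic} used only (\ref{partner}) and the fact that $G\cup\overline G$ generates the group. For the converse it is therefore enough to check (\ref{partner}) in a $\chi$-space for $\nu(G)$. Taking $h=k=g$ in the relations shows that $z=[g,\bar g]$ commutes with $g$ and with $\bar g$. If $\chi_1(g)\neq0$, then $z$ fixes $p_g$, and hence so does $gz=\bar g^{-1}g\bar g$. Thus $g$ fixes $\bar gp_g$, which forces $\bar gp_g=p_g$. The other half of (\ref{partner}) follows in the same way from $\bar gz^{-1}=g^{-1}\bar gg$. \qed

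\end{document}
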